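\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\CC{\mathcal C}
\newcommand\Om{\Omega}
\newcommand\bOm{\bar\Omega}
\newcommand\e{\eta}
\newcommand\be{\bar\eta}
\newcommand\vp{\varphi}
\newcommand\bp{\bar\varphi}
\newcommand\vt{\vartheta}
\newcommand\z{\zeta}
\newcommand\bz{\bar\zeta}
\newcommand\s{\sigma}
\newcommand\p{\partial}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title{\bf Elliptic Monge-Amp\`ere equations in two variables
without nondegeneracy conditions:\\ frames, normal forms and symmetries}
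\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat the local equivalence problem for elliptic Monge-Amp\`ere equations
in two variables, on an open dense set and with no assumption of general
position. In the symplectic setting an equation either has a canonical
$\{e\}$-structure or belongs to one of three explicit families. In the contact
setting it either has a canonical $\{e\}$-structure on a natural bundle, or is
linear, or is the Liouville equation. In the first contact case the symmetry
algebra has dimension $8$ or at most $6$, and exactly three equations have
dimension~$8$.
\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

An equivalence problem is regarded as solved when the given $G$-structure is
replaced by a canonical $\{e\}$-structure, that is, by a field of frames
(\cite{St}). Kruglikov \cite[Theorem 3]{K1} did this for elliptic
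Monge-Amp\`ere equations on a symplectic four-manifold under a nondegeneracy
condition. Further frames and invariants for generic symplectic equations are
given in \cite{K2}, \cite{KLR}, \cite{DV}. For the contact problem, which goes
back to Lie, equations of general position were treated in \cite{Tu2},
\cite{KLR} and, in the hyperbolic case, \cite{MVY}. At the opposite end, the
equations equivalent to the Laplace equation (\cite{LRC}, \cite{I}) or to a
linear one (\cite{Tu1}, \cite{Ku}) have been characterized. Some degenerate
hyperbolic classes are studied in \cite{Tc}, \cite{DV}, \cite{H}. Here we
cover the whole elliptic range between these two ends.

In chapter 1 we remove the nondegeneracy condition from Kruglikov's theorem.
A canonical frame exists on the four-manifold itself, except for linear
equations, the equations $u_{z\bar z}=Du_zu_{\bar z}$, and a two-parameter
family of potential forms of the forced complex Hopf equation
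$\lambda_t+\lambda\lambda_x=\mathrm{const}\cdot(\Im\lambda)^3$ (theorem 1).
None of the exceptions can have a canonical frame.

In chapter 2 the coefficients may depend on the unknown function, and all
contact transformations are allowed. Then the only equations without a
canonical frame on the bundle of adapted coframes are the linear ones and
$u_{z\bar z}=\pm e^u$ (theorem 2).

In chapter 3 we find the sharp bounds for the symmetry algebra and the most
symmetric equations of finite type (theorem 3). Related results are known for
almost complex structures in dimension four (\cite{K3}) and for hyperbolic
equations of generic, hence not Monge-Amp\`ere, type (\cite{Th}). As far as we
know, the three theorems are new. We do not consider hyperbolic or parabolic
equations.

The method is Cartan's. All objects are $C^\infty$, and juxtaposition of forms
means exterior product. A \emph{symmetry} is a vector field whose flow
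preserves the structure. An object is \emph{canonical} if it is obtained from
a finite jet of the structure by a rule that commutes with local isomorphisms.
Only the finitely many rules that appear in the proofs are needed. We use two
facts on $\{e\}$-structures (\cite{St}). On a connected manifold a symmetry of
a coframe is determined by its value at one point. Coframes with the same
constant structure functions are locally isomorphic and locally homogeneous.

\chapter{Elliptic Monge-Amp\`ere pairs on four-manifolds}

\section{Structure equations}

Following \cite{K1}, an \emph{elliptic Monge-Amp\`ere pair} on $M^4$ is a
symplectic form $\omega$ together with an almost complex structure $j$ such
that $\theta=\omega(j\cdot,\cdot)$ is skew. Equivalently, it is a nowhere
vanishing $(2,0)$-form $\Om=\frac12(\omega-i\theta)$ with $\Om+\bOm$ closed.
Solutions are the surfaces on which $\Om$ vanishes. For real $f$, the equation
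$u_{z\bar z}=f(z,u_z)$ corresponds to
\begin{equation}\label{semi}
\Om=dz\,(d\z-f\,d\bar z),\qquad \z=u_z .
\end{equation}
A function written as $f(z)$ is not assumed to be holomorphic.

Since $\Om+\bOm$ is closed, there is a unique $(1,0)$-form $\e$ with
\begin{equation}\label{dOm}
d\Om=\bOm\e-\Om\be .
\end{equation}
If $\e\equiv0$, then $j$ is integrable by the Newlander-Nirenberg theorem, and
the holomorphic Darboux theorem gives (\ref{semi}) with $f=0$.

Suppose $\e\ne0$, and put $\Pi=\ker\e$. Write $\Om=\e\vp$. The $(1,0)$-form
$\vp$ is determined up to $\vp\mapsto\vp+a\e$, with $a$ a complex function.
For a function $I$ we write $dI=I_1\e+I_2\vp+I_{\bar1}\be+I_{\bar2}\bp$.

\begin{prop}
There are functions $A,C,D,E,F$, with $D$ real, and a $1$-form $\pi$ such that
\begin{equation}\label{str}
\begin{aligned}
d\e&=A\vp\bp+C\vp\be+D\e\vp+E\e\bp+F\e\be,\\
d\vp&=-\be\bp-E\vp\bp+(1-F)\vp\be+\e\pi .
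\end{aligned}
\end{equation}
Under $\vp\mapsto\vp+a\e$ the functions $A,D$ do not change, while
\begin{equation}\label{tr}
C\mapsto C-A\bar a,\quad E\mapsto E-Aa,\quad
F\mapsto F-Ca-E\bar a+A|a|^2 .
\end{equation}
\end{prop}

\begin{proof}
By (\ref{dOm}), $d\e\,\vp-\e\,d\vp=\e\be\bp-\e\vp\be$. Hence $d\e$ has no
$\be\bp$-term, and $d\e$ determines $d\vp$ modulo $\e$ as stated. The
differential of (\ref{dOm}) is $\bOm\,d\e=\Om\,d\be$, so $D$ is real.
Substitution gives (\ref{tr}).
\end{proof}

\begin{rk}
The form $\alpha$ of \cite{K1}, defined by $d\theta=\omega\alpha$, equals
$2i(\e-\be)$, and $\Pi$ is the image of the Nijenhuis tensor. The
nondegeneracy condition of that paper, $d\alpha|_\Pi\neq0$, is $\Re A\ne0$.
\end{rk}

\begin{dfn}
A point with $\e\neq0$ is \emph{framed} if in some neighborhood of it one of
the following holds:
\begin{enumerate}
\item $A\ne0$;
\item $A\equiv0$ and $|C|\ne|E|$;
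\item some canonical real function $I$ has $dI|_\Pi\ne0$.
\end{enumerate}
\end{dfn}

Near a framed point there is exactly one $\vp$ with $E=0$, $F=0$ or $I_1=0$
respectively. This follows from (\ref{tr}) and from $I_1\mapsto I_1-aI_2$. So
$(\e,\vp)$ is a canonical coframe. It is a complete invariant, because
$\Om=\e\vp$.

\section{Pairs without framed points}

In this section $U$ is an open set on which $\e\ne0$ and which has no framed
points. On $U$ we have $A=0$ and $|C|=|E|$. The functions $C,D,E$ are
therefore canonical, and every canonical function is constant along $\Pi$.

\begin{lem}\label{const}
At each point of $U$ either $C=E=0$ or $D=2E\neq0$. Where $D\ne0$, every
canonical function is locally constant.
\end{lem}

\begin{proof}
The coefficient of $\vp\bp\e$ in $d^2\e=0$ gives
\[
D_{\bar2}-E_2+DE-|E|^2-|C|^2=0 .
\]
Hence $DE=2|E|^2$, and the first claim follows since $D$ is real. Let $I$ be
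canonical and real. As $I_2=0$, the function $I_1$ is canonical too, and so is
constant along $\Pi$. The coefficient of $\e\vp$ in $d^2I=0$ now gives
$DI_1=0$.
\end{proof}

\begin{prop}\label{pE0}
Let $E\equiv0$ on $U$. If $D\equiv0$, the pair is locally that of a linear
equation $u_{z\bar z}=b(z)u_z+\bar b(z)u_{\bar z}$. If $D\ne0$, it is locally
that of $u_{z\bar z}=Du_zu_{\bar z}$, with $D$ constant.
\end{prop}

\begin{proof}
We have $d\e\equiv0\bmod\e$. So $\Pi$ is integrable, and the line spanned by
$\e$ descends to a complex structure on the local leaf space. Let $z$ be a
holomorphic coordinate there. The leaves are Lagrangian, so
$\omega=dz\,d\z+d\bar z\,d\bz$ for some fibre coordinate $\z$. Since $dz$
divides $\Om$ and $\Om+\bOm=\omega$, the form $\Om$ is given by (\ref{semi})
with a real function $f(z,\z)$.

Then $\e=-f_{\bz}\,dz$ and $D=f_{\z\bz}$, and $E=0$ means $f_{\bz\bz}=0$. Thus
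\[
f=D|\z|^2+b\z+\bar b\bz+f_0,
\]
where $D,b,f_0$ depend only on $z$. If $D\equiv0$, we remove $f_0$ by
subtracting a local solution from $u$.

If $D\ne0$, it is constant by lemma \ref{const}. From $\e=-(D\z+\bar b)dz$ we
get
\[
F=1+\frac{\bar b_{\bar z}-|b|^2+Df_0}{|D\z+\bar b|^2}.
\]
By (\ref{tr}) the function $F$ is canonical. It is therefore independent of
$\z$, so the numerator vanishes. In particular $\bar b_{\bar z}$ is real, which
says that $\bar b\,dz+b\,d\bar z$ is closed. Hence $\z\mapsto\z+\bar b/D$
preserves $\omega$. After this change $b=0$, and the vanishing of the
numerator gives $f_0=0$.
\end{proof}

\begin{prop}\label{pHopf}
Where $E\neq0$ in $U$, there are local coordinates $x,t\in\R$,
$\lambda\in\C$, with $\Im\lambda<0$, in which
\begin{equation}\label{hopf}
\Om=\frac1{2iE}\Bigl(c\,(dx-\lambda\,dt)\,d\lambda
+\frac43(\Im\lambda)^3\,dx\,dt\Bigr).
\end{equation}
Here $E\in\R\setminus\{0\}$ and $c\in\C$, $|c|=1$, are constants. All values
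occur, and $(E,c^2)$ is a complete local invariant. The local symmetry algebra
is $\mathfrak{sl}(2,\R)\ltimes\R^2$.
\end{prop}

\begin{proof}
By lemma \ref{const}, $D=2E$ and $C=Ec^2$ are constant; write $c=c_1+ic_2$.
By (\ref{tr}), $\bar cF$ changes by $-2E\Re(ca)$. So $h=\Im(\bar cF)$ is
canonical up to the sign of $c$, and hence is constant. The coframes with
$F=ich$ form a bundle $Q^5\to U$ with one-dimensional fibres. On $Q$ put
$\xi=\bar c\e$ and $\psi=E\vp$. Then (\ref{str}) becomes
\begin{align*}
d\xi&=\psi\bar\xi+\xi\bar\psi+2\xi\psi+ih\,\xi\bar\xi,\\
d\psi&=-\bar c\,\bar\xi\bar\psi-\psi\bar\psi+(\bar c-ih)\psi\bar\xi+\xi\varpi .
\end{align*}
The form $\varpi$ is determined modulo $\xi$, and $\Im\varpi$ is nonzero on
the fibres. The terms of $d^2\xi=0$ that contain $\xi\bar\xi$ give
\[
\varpi+\bar\varpi\equiv(2\bar c-4ih)\psi+(2\bar c-2ih)\bar\psi
\pmod{\xi,\bar\xi}.
\]
The left side is real, so $h=-\frac23c_2$.

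Write $\xi=\s^1+i\s^2$ and $\psi=r+is$. There is a unique choice of $\varpi$
with $\Re\varpi=2c_1r+hs$. With $\s=\Im\varpi+2hr$, the real and imaginary
parts of the equations are
\begin{align*}
d\s^1&=2\s^1r-2\s^2s+2h\s^1\s^2,& d\s^2&=4\s^2r,\\
ds&=2rs+4c_1\s^2r-4h\s^1r+2h\s^2s+\s^1\s,& dr&=-\s^2\s .
\end{align*}
Put $\s^3=r$, $\s^4=s+h\s^1-\frac23c_1\s^2$ and $\s^5=\s+2h^2\s^2$. Then
\begin{equation}\label{mc}
\begin{aligned}
d\s^1&=2\s^1\s^3-2\s^2\s^4,& d\s^2&=4\s^2\s^3,\\
d\s^4&=2\s^3\s^4+\s^1\s^5,& d\s^3&=-\s^2\s^5 .
\end{aligned}
\end{equation}
The identities $d^2\s^3=d^2\s^4=0$ say that both $\s^2$ and $\s^1$ divide
$d\s^5-4\s^3\s^5$. So
\[
d\s^5=4\s^3\s^5+K\s^1\s^2,\qquad dK\equiv10K\s^3\pmod{\s^1,\s^2},
\]
where the congruence comes from $d^2\s^5=0$. Thus $K$ descends to $U$, and
$K^2$ is canonical. Since $K^2$ is constant along $\Pi$, we get $K=0$.

The equation $\s^5=0$ is now integrable, and its leaves are local sections of
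$Q$. On a leaf we integrate (\ref{mc}) one equation at a time:
\[
\s^3=-\frac{dw}{2w},\quad \s^2=w^2dt,\quad \s^4=-\frac{dv}{2w},\quad
\s^1=w(dx-v\,dt),\qquad w>0 .
\]
With $\lambda=v-iw$ this reads
\begin{equation}\label{xipsi}
\xi=w(dx-\lambda\,dt),\qquad \psi=-\frac{i\,d\lambda}{2w}+\frac{2i}3\Im(c\xi).
\end{equation}
Now $\Om=c\,\xi\psi/E$ gives (\ref{hopf}).

Conversely, for any $E$ and $c$ the form (\ref{hopf}) defines a pair. The
forms (\ref{xipsi}) satisfy (\ref{mc}) with $\s^5=0$. Hence $\e=c\xi$, and the
invariants of the pair are $E$ and $C=Ec^2$. The change
$(t,\lambda,x)\mapsto(-t,\lambda,-x)$ reverses the sign of $c$. With
$\lambda$-components written first and conjugate terms omitted, the fields
\[
\p_t,\quad\p_x,\quad\p_\lambda+t\p_x,\quad
-\lambda\p_\lambda+x\p_x+2t\p_t,\quad
(x-t\lambda)\p_\lambda+tx\p_x+t^2\p_t
\]
preserve (\ref{hopf}). They act transitively and span
$\mathfrak{sl}(2,\R)\ltimes\R^2$. There are no other symmetries, since each
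one preserves the coframe $(\s^i)$ on $Q^5$.
\end{proof}

A graph $\lambda=\lambda(x,t)$ solves (\ref{hopf}) exactly when
$\lambda_t+\lambda\lambda_x=-\frac43\bar c\,(\Im\lambda)^3$. We can now sum up.

\begin{theorem}\label{T1}
For every elliptic Monge-Amp\`ere pair on $M^4$ there is an open dense set,
near each point of which exactly one of the following holds.
\begin{enumerate}
\item[(a)] The pair has a canonical $\{e\}$-structure on $M$, and this is a
complete invariant.
\item[(b)] It is the pair of a linear equation
$u_{z\bar z}=b(z)u_z+\bar b(z)u_{\bar z}$, with $b\equiv0$ or $b\ne0$. The
form $\bar b\,dz$, up to diffeomorphisms of the plane, is a complete invariant.
\item[(c)] It is the pair of $u_{z\bar z}=Du_zu_{\bar z}$ at a point with
$u_z\ne0$. The constant $D\neq0$ is a complete invariant.
\item[(d)] It is the pair (\ref{hopf}). The constants $(E,c^2)$ are a complete
invariant.
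\end{enumerate}
The local symmetry algebra has dimension at most $4$ in case (a), infinite
dimension in cases (b) and (c), and dimension $5$ in case (d).
\end{theorem}

\begin{proof}
Any nonempty open set contains a framed point, or an open subset with
$\e\equiv0$, or an open subset to which proposition \ref{pE0} or \ref{pHopf}
applies. This gives the alternatives.

In case (b), $\e=-\bar b\,dz$, and if $b\neq0$ this form determines both the
complex structure of the plane and $b$. Shifts of $u$ by solutions are
symmetries. In case (c), all conformal changes of $z$ are automorphisms, and
they act transitively on $\{u_z\ne0\}$. The dimensions of the symmetry
algebras separate (a) from the other cases, and $D,E$ separate those from each
other.
\end{proof}

\chapter{Elliptic Monge-Amp\`ere equations on contact manifolds}

\section{Points of finite type}

An \emph{elliptic Monge-Amp\`ere equation} on $N^5$ is a contact distribution
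$\CC=\ker\vt$ with a complex structure $j$ on $\CC$ such that
$d\vt(j\cdot,\cdot)$ is skew. Solutions are the $j$-invariant Legendrian
surfaces. This covers all classical elliptic Monge-Amp\`ere equations, with
coefficients depending on $x,y,u,u_x,u_y$ (\cite{KLR}). The differential
equation fixes $j$ only up to sign. We choose a sign locally, so to compare
two differential equations one tries both signs.

Call a coframe $(\vt,\e^1,\e^2)$ \emph{adapted} if the $\e^a$ are
complex-linear on $\CC$ and, with $\Om=\e^1\e^2$,
\[
d\vt\equiv\Om+\bOm\pmod\vt,\qquad d\e^a\equiv0\pmod{\vt,\e^1,\e^2}.
\]
The second condition is achieved by a unique change $\e^a\mapsto\e^a+b^a\vt$.
Adapted coframes therefore form a principal bundle $P^{12}\to N$ with group
$G=\{Y\in GL(2,\C):\det Y\in\R\}$, which acts on $\vt$ by $\det Y$. Let $\g$
be its Lie algebra. Types $(p,q)$ refer to the forms $\e^a,\be^a$.

The next proposition is known: see \cite[\S2.1]{BGG} for the hyperbolic case
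and \cite{I} for the elliptic one. The form $\Sigma$ plays the role of
Kushner's Laplace forms (\cite{Ku}).

\begin{prop}
There are a unique real $1$-form $\rho$ and a unique complex $(1,1)$-form
$\Sigma$ with
\begin{equation}\label{c1}
d\vt=\rho\vt+\Om+\bOm,\qquad d\Om=\rho\Om+\vt\Sigma .
\end{equation}
The form $\Sigma$ is canonical. For some real $1$-form $\nu$,
\begin{equation}\label{bianchi}
d\rho=-\Sigma-\bar\Sigma+\vt\nu,\qquad d\Sigma\equiv\nu\,\Om\pmod\vt .
\end{equation}
If $\Sigma\equiv0$, the equation is locally $u_{z\bar z}=0$.
\end{prop}

\begin{proof}
Write
\begin{equation}\label{c2}
d\e^a=-\pi^a_b\e^b+\vt s^a,
\end{equation}
with $s^a$ of type $(0,1)$. Then $d\Om=\beta\Om+\vt\Sigma$, where
$\beta=-\tr\pi$ and $\Sigma=s^1\e^2+\e^1s^2$. The first equation of (\ref{c1})
defines $\rho$ modulo $\vt$. From $d^2\vt\equiv0\bmod\vt$, the $(0,1)$-part of
$\beta-\rho$ vanishes. By adding to $\pi^a_b$ a term $q^a_{bc}\e^c$ symmetric
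in $b,c$, and to $\rho$ a multiple of $\vt$, we get $\beta=\rho+im\vt$ with
$m$ real.

Now $d^2\vt=0$ gives $d\rho\equiv-\Sigma-\bar\Sigma-im(\Om-\bOm)\bmod\vt$.
Then $d^2\Om\equiv2im\,\bOm\Om\bmod\vt$, so $m=0$. This proves (\ref{c1}), and
the rest of $d^2\Om=0$ gives (\ref{bianchi}). A change of adapted coframe
multiplies $\vt$ and $\Om$ by a real function $\mu$. It adds $d\log|\mu|$ to
$\rho$ and leaves $\Sigma$ unchanged.

If $\Sigma\equiv0$, then $\nu\equiv0\bmod\vt$ and $d\rho=0$. Rescale so that
$\rho=0$. Then $\Om$ is closed, so it descends to a holomorphic symplectic
form $dz\,d\z$ on a local quotient, and $\vt=du-\z\,dz-\bz\,d\bar z$.
\end{proof}

\begin{dfn}
A point $x\in N$ is of \emph{finite type} if there is a canonical tensor field
$T$ near $x$ such that no nonzero complex subspace of
$\mathfrak{sl}(2,\C)\subset\g$ annihilates both $\Sigma_x$ and $T_x$.
\end{dfn}

This is an open condition.

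\begin{lem}\label{frame}
Over a neighborhood of a point $x$ of finite type, $P$ has a canonical
$\{e\}$-structure, and this is a complete invariant of the equation. The
symmetries vanishing at $x$ embed into the subalgebra of $\g$ that annihilates
all canonical tensors at $x$.
\end{lem}

\begin{proof}
On $P$, equation (\ref{c2}) holds for the tautological forms, with a
$\g$-valued form $\pi$ such that $\tr\pi=-\rho$. This $\pi$ is unique up to
$\pi^a_b\mapsto\pi^a_b+q^a_{bc}\e^c$, with $q$ symmetric in $b,c$ and
trace-free. For each such $q$ the matrices $q(v)=(q^a_{bc}v^c)$, $v\in\C^2$,
form a complex subspace of $\mathfrak{sl}(2,\C)$.

The components of $(\Sigma,T)$ give a map $\tau$ from $P$ to a fixed vector
space. Let $\tau'$ be the array of derivatives of $\tau$ along the five
vectors that are annihilated by $\pi$ and dual to the tautological forms. A
change of $\pi$ by $q$ changes $\tau'$ by the linear map
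$v\mapsto q(v)\cdot\tau$, up to sign. By the definition of finite type, this
map vanishes only for $q=0$. So there is a unique $\pi$ minimizing the
Euclidean norm of $\tau'$, and it is smooth.

The coframe $(\vt,\e^a,\pi^a_b)$ is canonical. A local diffeomorphism matching
two such coframes preserves the fibres $\vt=\e^a=0$, and it descends to a map
preserving $\CC$ and $j$. Finally, a symmetry lifts to a symmetry of this
coframe, and the lift is vertical over $x$ if the symmetry vanishes at $x$.
\end{proof}

Call $\Sigma_x$ \emph{null} if $\Sigma_x=\kappa\,\e\be$ for some
$(1,0)$-covector $\e\neq0$ and $|\kappa|=1$. Take adapted coframes
$(\vt,\e,\vp)$ with such an $\e$. They are related by
\begin{equation}\label{G1}
(\vt,\e,\vp)\mapsto(\mu\vt,\ e^{i\tau}\e,\ \mu e^{-i\tau}\vp+a\e),\qquad
\mu\in\R\setminus\{0\},\ \tau\in\R,\ a\in\C .
\end{equation}
Let $\n\simeq\C$ be the Lie algebra of the subgroup $\mu=1$, $\tau=0$.

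\begin{lem}\label{alg}
If $\Sigma_x$ is neither zero nor null, then $x$ is of finite type. If
$\Sigma_x$ is null, then $x$ is of finite type exactly when some canonical
tensor is not $\n$-invariant at $x$.
\end{lem}

\begin{proof}
Let $0\ne Y\in\mathfrak{sl}(2,\C)$, and suppose that both $Y$ and $iY$
annihilate $\Sigma_x\ne0$. Then $\Sigma_x(Yv,\bar w)$ and
$\Sigma_x(v,\overline{Yw})$ vanish separately. So $Y$ has rank one and is
nilpotent, $\Sigma_x$ is null with $\ker\e=\operatorname{im}Y$, and $Y\in\n$.
\end{proof}

\section{Equations with null $\Sigma$}

Let $\Sigma=\kappa\,\e\be$ be null on an open set, and put
$\Pi=\CC\cap\ker\e$. Indices $1,2,\bar1,\bar2$ denote derivatives as in
chapter 1. Since $s^1=0$, equations (\ref{c1}) and (\ref{c2}) give
\begin{equation}\label{n1}
\begin{aligned}
d\e&=\chi\e+A\vp\bp+C\vp\be+B\vt\vp,\\
d\vp&\equiv(\rho-\chi)\vp+\kappa\vt\be\pmod\e .
\end{aligned}
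\end{equation}
The form $\chi$ is determined modulo $\e$. We fix it by requiring
\[
\Re\chi=E\vp+\bar E\bp+H\vt .
\]
By (\ref{bianchi}) the $(1,2)$-part of $d\Sigma$ vanishes, which means
\begin{equation}\label{kap}
A=0,\qquad\kappa_{\bar2}=-2\kappa\bar E .
\end{equation}
The functions $B,C,E,H$ transform under (\ref{G1}) as follows, the rule for
$H$ being valid at points where $B=0$:
\begin{equation}\label{wt}
B\mapsto\mu^{-2}e^{2i\tau}B,\quad C\mapsto\mu^{-1}e^{3i\tau}C,\quad
E\mapsto\mu^{-1}e^{i\tau}E,\quad H\mapsto\mu^{-1}H .
\end{equation}
A hyperbolic reduction of the same kind appears in \cite{H}.

\begin{lem}\label{BCE}
On an open set without points of finite type, $B=C=E=0$.
\end{lem}

\begin{proof}
All canonical tensors are $\n$-invariant there. For $d\kappa$ this means
$\kappa_2=\kappa_{\bar2}=0$, so $E=0$. Then, modulo a multiple of $\vt\e\be$,
\[
d\Sigma\equiv\kappa(B\vt\vp\be-\bar B\e\vt\bp).
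\]
Replacing $\vp$ by $\vp+a\e$ adds $2\kappa\Re(Ba)\,\vt\e\be$ to this
expression. Hence $B=0$.

Suppose $C\ne0$ near some point, and normalize $C=1$. This leaves only
finitely many values of $(\mu,\tau)$. Put $\Lambda=\rho-2\chi+\bar\chi$. By
(\ref{n1}), $d^2\e\equiv\Lambda\vp\be\bmod\e$, so $\Lambda$ has no
$\bp$-component. The change $\vp\mapsto\vp+a\e$ keeps $\rho$ and adds
$a\be-\bar a\e$ to $\chi$. It therefore changes the $\be$-component of
$\Lambda$ by $-3a$. Making this component zero fixes $\vp$ up to a factor of
modulus one. The symmetric product $\vp\odot\bp$ is then a canonical tensor
that is not $\n$-invariant, a contradiction.
\end{proof}

\begin{lem}\label{coord}
If $B=C=E=0$ on an open set, the equation is locally
\begin{equation}\label{form}
u_{z\bar z}=b(z)u_z+\bar b(z)u_{\bar z}+f_0(z,u),
\end{equation}
and, for $\vt=du-\z\,dz-\bz\,d\bar z$,
\[
\Sigma=S\,dz\,d\bar z,\qquad S=\bar b_{\bar z}-|b|^2-(f_0)_u,\qquad
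2H=(\log|S|)_u .
\]
If also $H\equiv0$, then $S_u\equiv0$ and the equation is linear.
\end{lem}

\begin{proof}
Since $d\e=\chi\e$, the form $\e$ is a multiple of $dz$ for a complex function
$z$, as in proposition \ref{pE0}. The system $\{\vt,dz,d\bar z\}$ is
integrable. So after rescaling $\vt=du-\z\,dz-\bz\,d\bar z$, and $(z,u,\z)$
are coordinates. Modulo $\vt$, the form $\Om$ is given by (\ref{semi}) with a
real function $f(z,u,\z)$. Thus the equation is $u_{z\bar z}=f$.

Put $\phi=d\z-f\,d\bar z-f_{\bz}\vt$ and
$\mathcal D=\p_{\bar z}+\bz\p_u+f\p_\z$. Modulo $dz$ and $\phi$, we have
$d\vt\equiv d\bar z\,(\bar\phi+f_\z\vt)$, and for every function $I$
\[
dI\equiv\mathcal DI\,d\bar z+I_{\bz}\bar\phi+(I_u+f_{\bz}I_\z+f_\z I_{\bz})\vt .
\]
Hence $d\phi\equiv\vt\,(S\,d\bar z+f_{\bz\bz}\bar\phi)$. So $(\vt,dz,\phi)$ is
adapted, and
\begin{equation}\label{Sig}
\Sigma=dz\,(S\,d\bar z+f_{\bz\bz}\bar\phi),\qquad
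S=\mathcal Df_{\bz}-f_u-|f_\z|^2 .
\end{equation}

As $\Sigma$ is null, $f_{\bz\bz}=0$. So $f=f_2|\z|^2+b\z+\bar b\bz+f_0$, with
coefficients depending on $z,u$. We remove $f_2$ by a change $u\mapsto V(z,u)$
with $V_{uu}+f_2V_u=0$ and $V_u\ne0$. Then
\[
S=\bar b_{\bar z}-|b|^2-(f_0)_u-b_u\z .
\]
By (\ref{kap}), $\kappa=S/|S|$ does not depend on $\z$, whereas $S$ is
holomorphic in $\z$. Hence $b_u=0$.

The formula for $H$ follows from $\e=|S|^{1/2}dz$. Finally, $\Im S$ does not
depend on $u$. So if $|S|$ does not depend on $u$, neither does $S$, and
$(f_0)_{uu}=0$.
\end{proof}

\begin{prop}\label{Liou}
Suppose that (\ref{form}) has no points of finite type, and that $S\ne0$ and
$S_u\ne0$. Then it is locally equivalent to $u_{z\bar z}=\pm e^u$.
\end{prop}

\begin{proof}
A canonical real function $I$ has an $\n$-invariant differential, so
$I=I(z,u)$. Then $|I_1|^2=|I_z+\z I_u|^2/|S|$ is canonical as well. It must be
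independent of $\z$, so $I_u=0$. Thus \emph{canonical functions depend only on
$z$}.

In particular $\kappa=\kappa(z)$. If $\Im\kappa\ne0$, then
$S=\kappa\,\Im S/\Im\kappa$ would be independent of $u$. So $S$ is real, and
locally $\bar b\,dz+b\,d\bar z=d\gamma$ for a real function $\gamma$. The
change $u\mapsto e^{-\gamma}u$ removes $b$. The equation is now
$u_{z\bar z}=f(z,u)$, with $S=-f_u$ and $\rho=0$.

By (\ref{wt}), the contact form $2H\vt=m\vt$, where $m=f_{uu}/f_u\ne0$, is
canonical. So is its form $\rho$, which equals $d\log|m|$. Therefore
\[
\frac{|m_z+\z m_u|^2}{m^2|S|}
\]
is a canonical function. It is independent of $\z$, so $m_u=0$. It is
independent of $u$, so $m_z=0$. Rescale $u$ to make $m=1$, and then add to $u$
a suitable function of $z$. This gives $f=\pm e^u+f_0(z)$.

Now $\vt$, and with it $\Om=dz\,(d\z-f\,d\bar z)$, is canonical. For
$\e=e^{u/2}dz$ we have $\chi=\frac12(\vt-\z\,dz+\bz\,d\bar z)$. Since
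$B=C=E=0$, the transformations (\ref{G1}) change $\chi$ only by $i\,d\tau$.
So $d\chi=dz\,d\z$ is canonical. From
\[
d\chi-\Om=f\,dz\,d\bar z=-(f/f_u)\,\Sigma
\]
we see that $f/f_u=1\pm f_0e^{-u}$ is canonical. It is independent of $u$, so
$f_0=0$.
\end{proof}

\begin{theorem}\label{T2}
For every elliptic Monge-Amp\`ere equation on $N^5$ there is an open dense
set, near each point of which exactly one of the following holds.
\begin{enumerate}
\item[(a)] The equation is of finite type. It has a canonical
$\{e\}$-structure on $P$, and this is a complete contact invariant.
\item[(b)] It is contact equivalent to a linear equation.
\item[(c)] It is contact equivalent to one of the two Liouville equations
$u_{z\bar z}=\pm e^u$.
\end{enumerate}
The local symmetry algebra is infinite-dimensional exactly in cases (b) and
(c).
\end{theorem}

\begin{proof}
Take a nonempty open set without points of finite type. By lemma \ref{alg}, it
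has an open subset on which $\Sigma\equiv0$ or $\Sigma$ is null. In the first
case we have the Laplace equation. In the second, lemmas \ref{BCE} and
\ref{coord} give (\ref{form}). On a smaller open set either $S_u\equiv0$, and
the equation is linear, or $S_u\neq0$, and proposition \ref{Liou} applies.

Linear equations admit shifts by solutions. The Liouville equations admit
$(z,u)\mapsto(w(z),u-\log|w'(z)|^2)$ for every locally invertible holomorphic
$w$. By lemma \ref{frame}, neither is of finite type. By (\ref{Sig}), a linear
equation has $H=0$ wherever $\Sigma\neq0$. The Liouville equations have
$H\ne0$, and $\kappa=\mp1$ distinguishes them from each other.
\end{proof}

\begin{rk}
The open dense set in theorems \ref{T1} and \ref{T2} cannot be replaced by the
whole manifold. Take $u_{z\bar z}=f(u_x)$, with $f(p)=0$ for $p\le0$ and
$f(p)=e^{-1/p}$ for $p>0$. For $u_x<0$ this is the Laplace equation. For small
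$u_x>0$ the points are framed, since $C=0\neq E$ in (\ref{str}), and are of
finite type by (\ref{Sig}). So none of the alternatives holds in a
neighborhood of a point with $u_x=0$.
\end{rk}

\chapter{Symmetries}

The following lemma extends the bounds on symmetries across the exceptional
set.

\begin{lem}\label{uc}
On a connected manifold, a symmetry of an elliptic equation or pair that
vanishes on a nonempty open set vanishes identically.
\end{lem}

\begin{proof}
Let $e_0,e_a,\bar e_a$ be dual to an adapted coframe, and let $X^0,X^a$ be the
components of a symmetry $X$. Then $L_X\e^a=Y^a_b\e^b$ and $L_X\vt=(\tr Y)\vt$
for some matrix function $Y$. By Cartan's formula, the functions
\[
e_0X^a,\quad\bar e_bX^a,\quad\bar e_bX^0,\quad e_0X^0-e_1X^1-e_2X^2
\]
are linear in the components of $X$, with smooth coefficients. Apply the
elliptic operator $\Delta=e_0^2+e_1\bar e_1+e_2\bar e_2$, whose principal part
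is real, and commute $e_0$ with $e_a$ in $\Delta X^0$. We get locally
$|\Delta X|\le\mathrm{const}\,(|X|+|dX|)$. By Aronszajn's theorem \cite{A}, a
vector function satisfying such an inequality on a connected set and vanishing
on an open subset is zero. For a pair, omit $e_0$ and $X^0$.
\end{proof}

Consider three homogeneous contact manifolds $N$, each with an invariant
contact form $\vt$ and an invariant $2$-form $\theta$. In each case the
equation asks for Legendrian surfaces on which $\theta$ vanishes.
\begin{enumerate}
\item The sphere $\{|z_0|^2+|z_1|^2+|z_2|^2=1\}=SU(3)/SU(2)$. Here
$\vt=\Im\langle dz,z\rangle$ and $\theta=\Re(i_Z\,dz_0\,dz_1\,dz_2)$, where
$Z$ is the Euler field. The solutions are the special Legendrian surfaces.
\item The quadric $\{-|z_0|^2+|z_1|^2+|z_2|^2=-1\}=SU(2,1)/SU(2)$, with the
same formulas for the indefinite Hermitian product.
\item The quadric
$\{(x,\xi)\in\R^3\times\R^{3*}:\xi(x)=1\}=SL(3,\R)/SL(2,\R)$. Here
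$\vt=\xi(dx)$ and $\theta=i_x\mathrm{vol}-i_\xi\mathrm{vol}^*$. This is
Tzitz\'eica's affine sphere equation
\[
u_{xx}u_{yy}-u_{xy}^2=(u-xu_x-yu_y)^4 .
\]
\end{enumerate}
Evaluation at one point shows that on $\CC$ we have $\theta\,d\vt=0$ and
$\theta^2$ is a positive multiple of $(d\vt)^2$. So these equations are
elliptic. It also shows that $d\theta\ne0$ and that the Reeb field lies in
$\ker\theta$.

\begin{theorem}\label{T3}
Let $\mathfrak s$ be the symmetry algebra of an elliptic Monge-Amp\`ere
equation on a connected manifold that has at least one point of finite type.
Then
\[
\dim\mathfrak s=8\qquad\text{or}\qquad\dim\mathfrak s\le6 .
\]
If $\dim\mathfrak s=8$, then on an open dense subset of the set of points of
finite type the equation is locally one of the three equations above. These
three are of finite type and pairwise inequivalent, with symmetry algebras
$\mathfrak{su}(3)$, $\mathfrak{su}(2,1)$ and $\mathfrak{sl}(3,\R)$. The value
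$6$ is also attained.
\end{theorem}

\begin{proof}
Let $\dim\mathfrak s\ge7$, and work in the set of points of finite type. By
lemmas \ref{frame} and \ref{uc}, the isotropy algebra $\mathfrak s_x$ embeds
in $\g$. It has dimension at least $2$ at every point.

\emph{Step 1: the shape of $\Sigma$.} The form $\Sigma$ cannot vanish on an
open set, since the Laplace equation is not of finite type. Suppose it is null
on an open set. By lemma \ref{coord} there is a point $x$ with
$(B,C,E,H)\ne0$. By (\ref{wt}), $\mathfrak s_x$ lies in the subalgebra $\mu=1$
of (\ref{G1}). This is the Euclidean algebra of the plane, with translation
ideal $\n$. By lemma \ref{alg}, $\mathfrak s_x$ does not contain $\n$. Hence
$\dim\mathfrak s_x\le1$, a contradiction.

So $\Sigma$ is nonzero and not null on an open dense set. The real
$(1,1)$-forms make up a Minkowski space, on which $\g$ acts as
$\mathfrak{co}(1,3)$. The span of $\Re\Sigma$ and $\Im\Sigma$ contains a
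vector of nonzero length, whose stabilizer is $\mathfrak{su}(2)$ or
$\mathfrak{su}(1,1)$. If the span is two-dimensional, the stabilizer of
$\Sigma$ has dimension at most $1$. The span is therefore a line, and in
suitable adapted coframes
\[
\Sigma=\kappa\,\e^a\be_a,\qquad\be_1=\be^1,\quad\be_2=\varepsilon\be^2,\qquad
|\kappa|=1,\quad\varepsilon=\pm1 .
\]
Locally, a connected component of the set of these coframes is an
$L$-structure, where $L=SU(2)$ or $SU(1,1)$. It is preserved by $\mathfrak s$.

\emph{Step 2: the structure equations.} The algebra $\mathfrak s_x$ is either
$\operatorname{Lie}L$ or a Borel subalgebra of
$\mathfrak{su}(1,1)\simeq\mathfrak{sl}(2,\R)$. In a finite-dimensional module,
a vector annihilated by a Borel subalgebra is invariant. So every tensor
preserved by $\mathfrak s$ is $L$-invariant at each point.

In particular, invariant $1$-forms are multiples of $\vt$. Since $\vt$ is
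contact, invariant functions are locally constant. Thus $\kappa$ is constant,
and $\rho=m\vt$ with $m$ constant. Comparing $d\rho=m(\Om+\bOm)$ with
(\ref{bianchi}) gives $m=0$ and $\kappa=\pm1$.

The $L$-structure defines the metric $\vt^2+\e^a\odot\be_a$. Let $\pi$ be the
$\operatorname{Lie}L$-component of its Levi-Civita connection. The torsion and
curvature of $\pi$ are $L$-invariant. Since $-1\in L$, the torsion term in
$d\e^a$ is divisible by $\vt$. By Schur's lemma it equals $\vt(s^a+n\e^a)$ for
a scalar $n$, and $\rho=0$ forces $n=0$. Hence
\[
d\vt=\Om+\bOm,\qquad d\e^a=-\pi^a_b\e^b+\vt s^a,\qquad
s^1=-\kappa\be_2,\quad s^2=\kappa\be_1 .
\]
The adjoint representation of $L$ occurs exactly once in $\Lambda^2\R^5$, so
\[
d\pi^a_b+\pi^a_c\pi^c_b=k\bigl(\e^a\be_b-\tfrac12\delta^a_b\,\e^c\be_c\bigr).
\]
Modulo $\vt$ we have $0=d^2\e^1\equiv(\frac32k-\kappa)\,\Om\,\be_2$, so
$k=\frac23\kappa$.

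We have obtained a coframe on an $8$-manifold with constant structure
functions, depending only on $(\varepsilon,\kappa)$. The change
$(\e^1,\e^2)\mapsto(\e^2,-\e^1)$ identifies $(-1,1)$ with $(-1,-1)$. So there
are at most three local models, each with a symmetry algebra of dimension
exactly $8$.

\emph{Step 3: the models.} In each of the three examples the isotropy group is
$SU(2)$ or $SL(2,\R)$. As in step 2, the invariant contact form has $\rho=0$.
The only invariant line is the Reeb line, so $\Im\Om$ is a constant multiple
of $\theta$. Since $d\theta\neq0$, (\ref{c1}) gives $\Sigma\ne0$. The
stabilizer of a null form is solvable, so $\Sigma$ is not null and the
equation is of finite type.

By steps 1 and 2, the local symmetry algebras of the examples are exactly the
three given simple algebras. These are not isomorphic, so the examples exhaust
the models. By Lie's theorem, the only simple real Lie algebra with a
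subalgebra of codimension one is $\mathfrak{sl}(2,\R)$. Since $\mathfrak s$
embeds in the algebra of a model, $\dim\mathfrak s=8$.

\emph{Step 4: dimension $6$.} A pair on $M$ defines an equation on
$M\times\R$, locally, with $d\vt=\omega$. In the notation of chapter 1, the
coframe $(\vt,\e,\vp+\vt)$ is adapted. Substitution in (\ref{c1}) gives
$\rho=D\vt-\e-\be$ and
\[
\Sigma\equiv A\vp\bp+C\vp\be+E\e\bp+(F-1)\e\be\pmod\vt .
\]
For the pair (\ref{hopf}) this is
\[
\bar c\,\Sigma\equiv E(c\,\vp\be+\bar c\,\e\bp)+(-c_1+\tfrac i3c_2)\,\e\be .
\]
If $c_2\ne0$, the real and imaginary parts of this form are independent. So
the equation is of finite type, and its symmetry algebra has dimension at most
$5+1$. The translation along $\R$ and the lifts of the five symmetries of
(\ref{hopf}) span an algebra of dimension~$6$.
\end{proof}

Combining theorems \ref{T1}--\ref{T3} with lemma \ref{uc}, we get a statement
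with no regularity assumption.

\begin{cor}
If the symmetry algebra of an elliptic Monge-Amp\`ere equation on a connected
manifold has dimension $7$ or more than $8$, then near every point of an open
dense set the equation is linear or Liouville. If the symmetry algebra of an
elliptic pair on a connected manifold has dimension more than $5$, then near
every point of an open dense set the pair is of type (b) or (c) of
theorem~\ref{T1}.
\end{cor}

\end{document}
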